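\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dv}{div}
\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\pp{{\mathbb P}}

\begin{document}

\title{Fields of moduli of curves with a rational central quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve of genus at least two need not have a model over its field of moduli.
Artebani, Quispe and Reyes proved that it has one if its automorphism group is not abelian
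and the quotient of the curve by the center of that group has genus zero.
We give a short elementary proof of their theorem, valid in every characteristic.
It consists of a count of fixed points of M\"obius transformations, one application of
Hilbert's Theorem 90, and the Galois correspondence.
Neither the classification of the finite subgroups of $\PGL_2$ nor the Riemann--Hurwitz formula
is needed, and the descent is carried out directly.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a perfect field of characteristic $p\geq 0$ with algebraic closure $F$,
and let $X$ be a smooth projective curve of genus $g\geq 2$ over $F$.
The automorphisms $\sigma\in\Gal(F/K)$ for which $X^{\sigma}$ is isomorphic to $X$
cut out a subfield of $F$, the \emph{field of moduli} of $X$.
Earle \cite{E71} and Shimura \cite{Shi72} discovered that $X$ may have no model over this field.
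For the extension $\cc/\rr$, such curves are the \emph{pseudoreal} Riemann surfaces.

Several theorems provide a model when $X/H$ has genus zero for a suitable subgroup $H$ of $\Aut(X)$.
Huggins treated hyperelliptic curves \cite{Hug07}, Kontogeorgis certain cyclic covers of the line
\cite{Kon09}, and Hidalgo and Quispe subgroups which are unique up to conjugation \cite{HQ16}.
Artebani, Quispe and Reyes took $H$ to be the center of $\Aut(X)$ \cite[Theorem 1]{AQR}.
That theorem is the subject of this note; we do not discuss the results of \cite{AQR}
on NEC groups and on curves of low genus.

Two methods are available for results of this kind.
The first, used in \cite{AQR}, goes back to Huggins.
Weil's descent theorem gives a conic over the field of moduli which is a model of $X/\Aut(X)$.
The list of finite subgroups of $\PGL_2(F)$ gives a rational divisor of odd degree on the conic,
and the Riemann--Roch theorem gives a rational point.
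A theorem of D\`ebes and Emsalem \cite{DE99} then produces a model of $X$.
In \cite{AQR} this is written out for $p=0$, and for $p>0$ the reader is referred to \cite{HQ16}.

The second method is due to Bresciani \cite[Proposition 2 and Theorem 14]{Bre24},
and is the simplest earlier one that we know.
It avoids the list of groups: on a conic without rational points the branch points of a cover
come in pairs, and the Riemann--Hurwitz formula, with the lower bound for the different at
wild points, forces a Galois cover of genus zero to be tame and cyclic.
Bresciani works with gerbes over an arbitrary field, and also sketches this step in classical terms
for perfect fields. He applies it to divisors on the line and to hyperelliptic curves,
but it adapts to the center as well.

Our purpose is to prove the theorem with less than either method requires.
We call a finite group \emph{tamely cyclic} if it is cyclic and its order is not divisible by $p$.
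The trivial group is tamely cyclic, and so is every finite cyclic group when $p=0$.

\begin{introthm}[Theorem \ref{main}]
Let $K$ be an infinite perfect field with algebraic closure $F$.
Let $X$ be a curve of genus $g\geq 2$ over $F$, and let $H$ be the center of $G=\Aut(X)$.
If $X/H$ has genus zero and $G/H$ is not tamely cyclic,
then $X$ has a model over its field of moduli $M_{F/K}(X)$.
\end{introthm}

This is \cite[Theorem 1]{AQR} without the assumption $p\neq 2$,
which Bresciani's method does not need either. It has the following consequence.

\begin{introcor}[Corollary \ref{abelian}]
With $K$ and $X$ as above, suppose that $X/Z(\Aut(X))$ has genus zero and that $X$ has no model
over $M_{F/K}(X)$. Then $\Aut(X)$ is abelian.
\end{introcor}

The proof uses nothing about the ramification of $X/H\to X/G$ except the number of points in each fiber.
Put $n=|G/H|$. If $p$ divides $n$, exactly one fiber has cardinality prime to $p$.
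Otherwise exactly three fibers have fewer than $n$ points.
Either way we obtain a distinguished divisor of degree three on the line $X/G$,
say the zeros of a cubic $P(t)$.
By Hilbert's Theorem 90 the plane of differentials $(\alpha t+\beta)\,dt/P(t)$ has an invariant basis,
and the ratio of its two members is an invariant coordinate on $X/G$.
The stabilizer of a point of $X$ where this coordinate takes a general value in $K$
then defines the model.

Thus the classification of finite groups in the first method, and the Riemann--Hurwitz formula
and the different in the second, are replaced by Lemma \ref{orbits},
in which the wild case is a single congruence.
No conic is constructed, and we do not invoke the theorems of Weil, Riemann--Roch or
D\`ebes--Emsalem. Beyond the dictionary between curves and function fields, we use only the
finiteness of $\Aut(X)$, L\"uroth's theorem and Galois theory.

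The individual ingredients have a history, and our contribution is to see that they suffice.
The plan of finding a rational point on $X/G$ comes from \cite{DE99,Hug07}.
Descent by the stabilizer of an unramified point is the idea of Coombes and Harbater \cite{CH85};
see also \cite{DE99,SV}.
The count in Lemma \ref{orbits}\,(ii) is the classical first step in the enumeration of finite
rotation groups \cite[Appendix A]{Wey52}, and the congruence in part (i) is familiar from the
proof of Sylow's theorems.
The plane of differentials is an explicit case of the device of adding a canonical divisor to a
divisor of odd degree, as in \cite[Lemma 5.1]{Hug07}.

Section 1 translates the problem into Galois theory.
Section 2 contains the count of orbits and the proof of the theorem,
followed by two remarks on its hypotheses.

\section{The Galois theoretical approach}

\subsection{Fields of moduli and semilinear automorphisms}\label{setup}

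All curves are smooth, projective and geometrically irreducible.
Throughout, $K$ is a perfect field of characteristic $p\geq 0$, $F$ is an algebraic closure of $K$,
and $X$ is a curve of genus $g\geq 2$ over $F$.
For $\sigma\in\Gal(F/K)$, we write $X^\sigma$ for the curve obtained by letting $\sigma$ act on
the equations of $X$.

\begin{definition}
The \emph{field of moduli} $k=M_{F/K}(X)$ is the subfield of $F$ fixed by all
$\sigma\in\Gal(F/K)$ with $X^\sigma\cong X$.
A \emph{model} of $X$ over $k$ is a curve over $k$ which becomes isomorphic to $X$ over $F$.
\end{definition}

Consider the function field $L=F(X)$ and the groups
\[
E=\Aut(L/K),\qquad G=\Aut(L/F)\cong\Aut(X).
\]
The group $E$ preserves $F$, which is the algebraic closure of $K$ in $L$.
The restriction map $E\to\Gal(F/K)$ has the finite group $G$ as its kernel.
Acting on coefficients extends any $\sigma\in\Gal(F/K)$ to an isomorphism $F(X)\to F(X^\sigma)$,
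so $\sigma$ lies in the image of $E$ exactly when $X^\sigma\cong X$. Hence
\[
k=F^E.
\]

\begin{lemma}\label{galois}
The extension $L/L^E$ is algebraic and Galois with group $E$,
and restriction induces an isomorphism of profinite groups $E/G\cong\Gal(F/k)$.
\end{lemma}

\begin{proof}
Given $f\in L$, choose a finite extension $K'/K$ over which $X$ and $f$ are defined.
Acting on coefficients, $\Gal(F/K')$ becomes a subgroup of $E$ which fixes $f$ and has index
at most $|G|\,[K':K]$.
So all orbits of $E$ in $L$ are finite, and $L/L^E$ is algebraic and Galois.
Its group is $E$ because $K\subseteq L^E$.
Finally $F/k$ is Galois and $F\cap L^E=k$, so $E/G=\Gal(FL^E/L^E)\cong\Gal(F/k)$.
\end{proof}

The points $x$ of $X$ correspond to the normalized discrete valuations $v_x$ of $L/F$,
so $E$ permutes them.
If $N\subseteq G$ is normal in $E$, then $E$ preserves $L^N=F(X/N)$.
It therefore acts on the points of $X/N$, which are the $N$-orbits in $X$,
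and the quotient maps are equivariant.
It also acts on the differentials of $X/N$ by $e(f\,dh)=e(f)\,d(e(h))$.
Taking the divisor of a function or of a differential commutes with these actions.

\subsection{Descent of curves and of vector spaces}

\begin{lemma}\label{descent}
If $E$ fixes a point $b\in X/G$ which is not a branch point of $X\to X/G$,
then $X$ has a model over $k$.
\end{lemma}

\begin{proof}
Let $S\subseteq E$ be the stabilizer of a point $x$ above $b$.
The fiber over $b$ is preserved by $E$, and $G$ acts simply transitively on it. Thus
\[
E=GS,\qquad G\cap S=1.
\]
The subgroup $S$ is closed, being defined by the conditions $v_x(e(f))=v_x(f)$ for $f\in L^*$,
each of which depends only on $e(f)$.
Put $L_0=L^S$. By the Galois correspondence,
\[
\Gal(L/FL_0)=G\cap S=1,\qquad F\cap L_0=F^S=F^E=k.
\]
Since $F/k$ is Galois, it follows that $L=FL_0\cong F\otimes_k L_0$.
So $L_0$ is a function field in one variable with constant field $k$.
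As $k$ is perfect, $L_0$ is the function field of a curve over $k$, and this curve is a model of $X$.
\end{proof}

We also need the standard linear form of Hilbert's Theorem 90 \cite[Lemma II.5.8.1]{Sil09},
whose proof we recall.

\begin{lemma}\label{h90}
Let $\Gal(F/k)$ act semilinearly on an $F$-vector space $W$, every vector having an open stabilizer.
Then $W$ has a basis of invariant vectors.
\end{lemma}

\begin{proof}
A vector $w$ is fixed by $\Gal(F/k')$ for some finite Galois extension $k'/k$.
If $(a_i)$ is a basis of $k'/k$, the vectors $\sum_{\sigma\in\Gal(k'/k)}\sigma(a_i)\sigma(w)$
are invariant. Their $F$-span contains $w$, because the matrix $(\sigma(a_i))$ is invertible.
\end{proof}

\section{The case when $X/Z(\Aut(X))$ has genus zero}

\subsection{Orbits on the projective line}

\begin{lemma}\label{orbits}
Let $A\subset\PGL_2(F)$ be a group of finite order $n$, acting on $\pp^1(F)$.
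\begin{enumerate}[\rm (i)]
\item If $p$ divides $n$, then exactly one orbit has cardinality prime to $p$.
\item If $p$ does not divide $n$ and $A$ is not cyclic, then exactly three orbits have fewer than $n$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $a\neq 1$ of $A$ is conjugate in $\PGL_2(F)$ to $z\mapsto z+1$ or to $z\mapsto\lambda z$.
In the first case it has order $p$ and one fixed point.
In the second its order is not divisible by $p$ and it has two fixed points.

(i) By Cauchy's theorem, $A$ contains an element of order $p$.
It fixes one point $y$ and permutes all other points in cycles of length $p$.
Hence the orbit of $y$ has cardinality $1$ modulo $p$, and every other orbit has cardinality $0$ modulo $p$.

(ii) Let $T$ be the set of points fixed by some $a\neq 1$.
It is the union of the orbits with fewer than $n$ points; let $r$ be their number.
Each $a\neq1$ has two fixed points, so $|T|\leq 2(n-1)$.
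Also $|T|>2$, since otherwise $A$ would fix two points, embed in $F^*$, and be cyclic.
The orbit counting formula for the action on $T$ reads
\[
rn=\sum_{a\in A}|\{y\in T: a(y)=y\}|=|T|+2(n-1).
\]
Therefore $2n<rn<4n$, and $r=3$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Assume that $K$ is infinite, and let $H$ be the center of $G=\Aut(X)$.
If $X/H$ has genus zero and $G/H$ is not tamely cyclic, then $X$ has a model over $k=M_{F/K}(X)$.
\end{theorem}

\begin{proof}
The group $A=G/H$ acts faithfully on $Y=X/H\cong\pp^1_F$,
and $B=X/G=Y/A$ is isomorphic to $\pp^1_F$ by L\"uroth's theorem.

\medskip
\noindent\emph{Claim 1.} There is an effective $E$-invariant divisor $D$ of degree $3$ on $B$.
\medskip

The center $H$ is characteristic in $G$, hence normal in $E$.
So $Y\to B$ is $E$-equivariant, and the action of $E$ on $B$ preserves the cardinality of the fibers.
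These fibers are the orbits of $A$, and by hypothesis one of the two cases of Lemma \ref{orbits} applies.
In case (i) take $D=3b$, where $b\in B$ corresponds to the distinguished orbit.
In case (ii) take $D=b_1+b_2+b_3$, where the $b_i$ correspond to the three distinguished orbits.

\medskip
\noindent\emph{Claim 2.} There is an $E$-invariant function $u$ with $F(B)=F(u)$.
\medskip

Choose a coordinate $t$ on $B$ whose pole $\infty$ lies outside $D$,
and a cubic polynomial $P(t)$ whose divisor of zeros is $D$.
Since $dt/P(t)$ has divisor $(\infty)-D$, the space of differentials on $B$ with poles bounded by $D$ is
\[
W=\left\{\frac{(\alpha t+\beta)\,dt}{P(t)}\ :\ \alpha,\beta\in F\right\}.
\]
As $D$ is invariant, $E$ acts semilinearly on $W$, with $G$ acting trivially.
The stabilizer of $f\,dt$ is open, since it contains the subgroup fixing $f$ and $t$.
By Lemmas \ref{galois} and \ref{h90}, $W$ has an $E$-invariant basis $\omega_1,\omega_2$.
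The function $u=\omega_1/\omega_2$ is invariant, and it is a quotient of two linearly independent
polynomials in $t$ of degree at most one. Hence $F(u)=F(t)$, which proves the claim.

\medskip
For each $c\in K$, the invariant function $u-c$ has a single zero on $B$, which is therefore fixed by $E$.
Since $K$ is infinite, one of these zeros is not a branch point of $X\to B$.
Lemma \ref{descent} gives the model.
\end{proof}

A group whose quotient by its center is cyclic is abelian, so the theorem can be restated as follows.

\begin{corollary}\label{abelian}
Assume that $K$ is infinite and that $X/Z(\Aut(X))$ has genus zero.
If $X$ has no model over $M_{F/K}(X)$, then $\Aut(X)$ is abelian.
In particular, a pseudoreal Riemann surface $X$ for which $X/Z(\Aut(X))$ has genus zero
has an abelian group of conformal automorphisms.
\end{corollary}

\begin{example}
The abelian case is a real exception.
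Shimura's pseudoreal hyperelliptic curves \cite{Shi72} have an automorphism group of order two,
so that $X/Z(\Aut(X))$ has genus zero.
\end{example}

\subsection{Other subgroups and finite fields}

The next two remarks are not needed for Theorem \ref{main}.
They show that the same argument recovers two related known results.

\begin{remark}
Let $K$ be infinite, and let $H\subseteq G$ be any subgroup whose conjugates in $E$ are all
conjugate to it in $G$.
Suppose that $X/H$ has genus zero and that $N_G(H)/H$ is not tamely cyclic.
The normalizer $N_E(H)$ is closed and $E=G\,N_E(H)$, so $N_E(H)/N_G(H)\cong\Gal(F/k)$.
The proof of Theorem \ref{main}, with $N_E(H)$ and $N_G(H)$ in place of $E$ and $G$,
gives infinitely many points of $X/N_G(H)$ fixed by $N_E(H)$.
Their images in $X/G$ are fixed by $E$, so $X$ has a model over $k$ by Lemma \ref{descent}.
The conjugacy assumption holds whenever $H$ is determined up to conjugation in $G$ by its
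isomorphism class and the signature of $X\to X/H$. This is the setting of \cite[Theorem 1.2]{HQ16}.
\end{remark}

\begin{remark}
If $K$ is finite, then $X$ has a model over $k$ with no assumption on $G$
(cf.\ \cite[Corollary 2.11]{Hug07}).
Indeed $k$ is then finite. Lift the Frobenius generator of $\Gal(F/k)\cong\widehat{\mathbb Z}$
to an element of $E$, and let $S$ be the closed subgroup which it generates.
Then $S$ maps isomorphically onto $\Gal(F/k)$, so $E=GS$ and $G\cap S=1$.
The field $L^S$ gives a model, as in the proof of Lemma \ref{descent}.
\end{remark}

\end{document}
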